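# Retracts, Knots and Surgery in Ribbon Combinatory Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a small ribbon category embeds fully and faithfully in the category of retracts of a ribbon combinatory algebra if and only if none of its hom-sets is empty. In particular, every quantum invariant of tangles is computed by untyped combinators. We determine exactly which link invariants these algebras produce. They include normalised Reshetikhin–Turaev invariants of 3-manifolds, and two further equations axiomatise surgery up to summands $S^1\times S^2$. We also identify the combinatory algebras with a traced internal PROB as the corners of ribbon combinatory algebras. Finally, we give normal forms, unique up to isotopy, for the free ribbon combinatory algebra, and show that its equational theory is decidable.

## 1 Introduction

Scott showed that a model of the untyped lambda calculus lives in a typed world, its category of retracts [20]. One may ask, conversely, which typed worlds occur among the retracts of an untyped model. For the ordinary lambda calculus the answer is restrictive. Every endomorphism of a retract has a fixed point, so even the non-empty finite sets do not occur.

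Building on the braided lambda calculus [5, 6], Hasegawa and Lechenne [7] introduced *ribbon combinatory algebras*, the untyped counterparts of ribbon categories. Besides $\mathbf B$ and $\mathbf I$, these have braided exchange combinators $\mathbf C^\pm$, twists $\boldsymbol\theta^\pm$ and a trace combinator $\mathbf{Tr}$. Their terms can be knotted. For example,

$$\mathbf{Tr}\,(\mathbf{Tr}\,(\mathbf C^+\circ\mathbf C^+\circ\mathbf C^+))\tag{1}$$

denotes a trefoil.

It was not known how much topology survives the equations. These algebras come from reflexive objects $A\cong A\otimes A^*$. Such an object is isomorphic to its tensor square, which rules out the finite-dimensional modules used in quantum topology. The paper [7] ends with two problems: to find ribbon combinatory algebras that give interesting invariants of tangles, and to characterise the combinatory algebras whose internal PROB is traced.

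We solve both problems by showing that, in the ribbon setting, every typed world with non-empty hom-sets occurs. Our results are as follows.

- **Representation.** A ribbon category embeds fully in the retracts of a ribbon combinatory algebra exactly when its hom-sets are non-empty. Every ribbon category embeds faithfully (Theorem 3.6, Corollary 3.7).
- **Invariants.** An invariant of framed links is produced by such an algebra exactly when it is multiplicative and unchanged by doubling a component (Theorem 4.2). Thus the term (1) can evaluate to the Jones polynomial of the trefoil, or to a normalised Reshetikhin–Turaev invariant of a surgery on it. Two equations capture surgery itself (Theorem 4.6).
- **Traces.** An internal PROB is traced exactly when it is cut out of a ribbon combinatory algebra by an idempotent (Theorem 5.1).
- **Normal forms.** Two terms are equal in all ribbon combinatory algebras exactly when their normal forms are isotopic, and this is decidable (Theorems 6.2 and 6.5).

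To prove the representation theorem we adjoin a reflexive object to a ribbon category $\mathbb C$ without creating or identifying morphisms of $\mathbb C$. The obstacle is the $\eta$-rule. Whether an $\eta$-redex is present depends on whether other strands pass through it, and the equations of $\mathbb C$, such as skein relations, can change this. We therefore evaluate diagrams by a procedure that never contracts an $\eta$-redex, and then prove that its result is $\eta$-invariant.

*Organisation.* Section 2 collects the background. Section 3 proves the representation theorem, which is applied to links and 3-manifolds in Section 4 and to traces in Section 5. Section 6 treats the free algebra. Section 7 discusses related work, and Section 8 lists some remaining questions.

## 2 Ribbon graphs and combinatory algebras

*Notations.* Composition is in diagrammatic order. It is written $f;g$ in a category and $a\circ b=\mathbf B\,a\,b$ in a combinatory algebra. Categories are small, and monoidal categories are taken to be strict. A *ribbon functor* is a strong monoidal functor preserving braids and twists; it then preserves duals and traces. A *full embedding* is a full and faithful ribbon functor. A category is *inhabited* if none of its hom-sets is empty. All topology is piecewise linear.

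### 2.1 Ribbon graphs

A *ribbon graph* is a compact oriented surface in $\mathbb R^2\times[0,1]$, made of coupons, directed bands and directed annuli, and considered up to isotopy. A *signature* consists of colours and of coupon labels $f\colon U\to V$, where $U$ and $V$ are words in the colours and their formal duals.

The graphs labelled by a signature form a ribbon category. Every interpretation of the signature in a ribbon category extends to a ribbon functor on it [17, 21], [22, Theorem I.2.5]. Taking the objects and morphisms of a ribbon category $\mathbb C$ as the signature gives the evaluation functor
$$R\colon\mathbf{Rib}(\mathbb C)\to\mathbb C .$$
We call the objects of $\mathbf{Rib}(\mathbb C)$ *$\mathbb C$-words*.

A *context* is an expression $c[-]=h;(W\otimes-\otimes W');k$. Suppose that two graphs differ only in an embedded disc, where they are planar diagrams $f$ and $g$. Shrinking the disc and isolating it at a level of its own puts them in the form $c[f]$ and $c[g]$.

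To *double* an annulus is to slit it along its core. If it is directed, the left half keeps its direction and the right half gets the opposite one. An annulus and its reverse have the same double.

An object $A$ of a ribbon category is *reflexive* if it comes with an isomorphism $\varphi\colon A\otimes A^*\to A$. We write $\psi$ for the inverse.

**Lemma 2.1.** *Doubling or reversing an annulus coloured by a reflexive object does not change the value of a graph.*

*Proof.* Insert $\psi;\varphi=\mathit{id}$ in the annulus, slide $\varphi$ once around it, and cancel $\varphi;\psi$. This produces the double. The reversed annulus has the same double. ∎

### 2.2 Ribbon combinatory algebras

A *balanced extensional $\mathbf{BC^\pm I}$-algebra* is an applicative structure with constants $\mathbf B,\mathbf C^\pm,\mathbf I,\boldsymbol\theta^\pm$ satisfying finitely many equations. A *ribbon combinatory algebra* has in addition a constant $\mathbf{Tr}$ and finitely many further equations [7, §§3, 5].

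Either kind of algebra $\mathcal A$ has an *internal PROB* $\mathcal I_{\mathcal A}$. This is a balanced monoidal category with objects $0,1,2,\dots$ and tensor $+$. Its morphisms $m\to n$ are the elements $a$ with
$$a^\bullet\circ\mathbf B^{m+1}=(\mathbf B\,a)\circ\mathbf B^n,\qquad\text{where }a^\bullet=\mathbf C^+\,\mathbf I\,a .$$
Composition is $\circ$, and $1+a=\mathbf B\,a$ while $a+1=a$. We have $\mathbf I^\bullet\colon0\to1$ and $\mathbf B\colon2\to1$. The braid and twist on $1$ are $\mathbf C^+$ and $\boldsymbol\theta^+$.

We use the axioms only through the following results of [7, §§4–6].

**(F1)** Let $A$ be reflexive in a ribbon category $\mathbb D$. Then $A\cong A^*\cong A\otimes A$, and $\mathcal A=\mathbb D(I,A)$ is a ribbon combinatory algebra. Its application and constants are given by fixed graphs built from $\varphi$ and $\psi$. Let $\mathbb D|_A$ be the PROB with hom-sets $\mathbb D(A^{\otimes m},A^{\otimes n})$. There is a strict ribbon functor $F\colon\mathbb D|_A\to\mathcal I_{\mathcal A}$, the identity on objects, which is bijective on each hom-set with $(m,n)\neq(0,0)$.

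**(F2)** If $\mathcal A$ is a ribbon combinatory algebra, then $\mathcal I_{\mathcal A}$ is a ribbon category in which $1$ is reflexive. The algebra that (F1) attaches to $1$ is isomorphic to $\mathcal A$. The left trace of $a\colon1+m\to1+n$ is $\mathbf{Tr}\,a$.

Colouring a framed oriented tangle $T$ by $1$ gives its *value* $\langle T\rangle_{\mathcal A}$ in $\mathcal I_{\mathcal A}$. For a link, this lies in the commutative monoid $\mathcal I_{\mathcal A}(0,0)$.

**Lemma 2.2.** *If $I$ is a retract of $A$ in (F1), then $F$ is an isomorphism.*

*Proof.* Let $s;r=\mathit{id}_I$ and $e=r;s$. The map $f\mapsto r;f;s$ identifies $\mathbb D(I,I)$ with the set of $g\in\mathbb D(A,A)$ such that $e;g;e=g$. The same holds in $\mathcal I_{\mathcal A}$ for $Fs$ and $Fr$, and $F$ is bijective on $\mathbb D(A,A)$. ∎

### 2.3 Retracts

The *category of retracts* $\mathbf K(\mathcal A)$ is the Karoubi envelope of $\mathcal I_{\mathcal A}$. Its objects are pairs $(n,e)$ with $e\colon n\to n$ idempotent. Its morphisms $(m,e)\to(n,e')$ are the $a\colon m\to n$ with $e\circ a\circ e'=a$. It is a ribbon category, and its traces are computed on the underlying morphisms.

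It is also inhabited. Indeed, tensoring and composing $\mathbf I^\bullet\colon0\to1$ and $\mathbf{Tr}\,\mathbf B\colon1\to0$ gives some $a\colon m\to n$, and then $e\circ a\circ e'$ is a morphism $(m,e)\to(n,e')$.

## 3 Adjoining a reflexive object

Fix an inhabited ribbon category $\mathbb C$.

### 3.1 Loop rules and nets

A new object creates new closed loops, and these must be given values in $\mathbb C$. We treat this choice as a parameter. Let $\mathbf{Rib}^\circ(\mathbb C)$ be the category of $\mathbb C$-labelled graphs that may also contain *blank* annuli, which have no colour and no direction. Its objects are the $\mathbb C$-words.

**Definition 3.1.** A *loop rule* is a strict monoidal functor $\ell\colon\mathbf{Rib}^\circ(\mathbb C)\to\mathbb C$ that extends $R$ and is unchanged by doubling a blank annulus.

There is always the *trivial* loop rule, which deletes the blank annuli and applies $R$.

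Extend the signature of $\mathbb C$ by a colour $A$ and by the following coupon labels, called *cells*:

- the *binary cells* $\varphi\colon A\otimes A^*\to A$ and $\psi\colon A\to A\otimes A^*$;
- the *terminals* $s_P\colon P\to A$ and $r_P\colon A\to P$, for every $\mathbb C$-word $P$, including the empty word $\emptyset$.

Graphs over this signature are *nets*. They form a ribbon category $\mathbf N$. Let $\mathbf N_0$ be its full subcategory on the $\mathbb C$-words.

Each cell has one *principal port*: the output of $\varphi$ and $s_P$, and the input of $\psi$ and $r_P$. The other two ports of a binary cell are *auxiliary*.

Since $\mathbb C$ is inhabited, we can choose $\mathbb C$-labelled coupons $d_P\colon P\to\emptyset$ and $u_P\colon\emptyset\to P$ for every non-empty word $P$. Let $d_\emptyset$ and $u_\emptyset$ be the empty graph.

**Definition 3.2.** A *redex* is a band joining two principal ports, together with the cells at its ends. It is a disc in the surface of the net. To *contract* it is to redraw this disc by the applicable rule:

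$$
\begin{array}{lrcl}
(\beta)&\varphi;\psi&\longrightarrow&\mathit{id}_{A\otimes A^*}\\
(s)&s_P;\psi&\longrightarrow&s_P\otimes r_\emptyset^{\,*}\\
(r)&\varphi;r_P&\longrightarrow&r_P\otimes s_\emptyset^{\,*}\\
(m)&s_P;r_Q&\longrightarrow&\mathit{id}_P\ \text{ if }P=Q,\qquad d_P;u_Q\ \text{ otherwise.}
\end{array}
$$

Here $r_\emptyset^{\,*}$ and $s_\emptyset^{\,*}$ are the coupons turned through a half turn in the plane.

The directions of the ports allow no other redexes. Every right-hand side is planar, so contraction replaces the surface by a subsurface. In particular it is well defined on isotopy classes.

**Lemma 3.3.** *Every net contracts to a unique net without redexes, its* normal form.

*Proof.* A contraction either lowers the number of binary cells, or preserves it and lowers the number of terminals. So contraction terminates. Each cell has only one principal port, so distinct redexes are disjoint discs and their contractions commute. Newman's lemma gives uniqueness. ∎

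### 3.2 Evaluating nets

A normal net in $\mathbf N_0$ may still contain cells. We *erase* it as follows:

1. delete all binary cells and all $A$-coloured bands;
2. replace each $s_P$ by $d_P$ and each $r_P$ by $u_P$;
3. make the $A$-coloured annuli blank.

The result lies in $\mathbf{Rib}^\circ(\mathbb C)$. Fix a loop rule $\ell$. For a net $D$ in $\mathbf N_0$, let $E(D)$ be the value of $\ell$ on the erased normal form of $D$.

By construction, $E$ is invariant under contraction and extends $R$. Composition and tensor in $\mathbf N_0$ never join $A$-coloured bands, so normalisation and erasure act on the two factors separately. Hence $E\colon\mathbf N_0\to\mathbb C$ is a strict monoidal ribbon functor.

The next lemma is the key step.

**Lemma 3.4.** *Let $D'$ be a net in $\mathbf N_0$, and let $D$ be obtained by inserting $\psi;\varphi$ in an $A$-coloured band or annulus $b$ of $D'$. Then $E(D)=E(D')$.*

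*Proof.* We use induction on the termination measure of $D'$. Suppose that $D'$ has a redex whose band is not $b$. It is also a redex of $D$, disjoint from the inserted piece. Contract it in both nets and apply the induction hypothesis.

So assume that there is no such redex. There are five cases.

*(i) $b$ is an annulus.* The two inserted cells form a $\beta$-redex along the rest of $b$. Contracting it gives $D'$ with $b$ doubled. Both nets are now normal, and $\ell$ is invariant under doubling.

*(ii) One end of $b$ is the principal port of a binary cell.* Then $D$ contains $\varphi;\psi;\varphi$ or $\psi;\varphi;\psi$ where $D'$ contains $\varphi$ or $\psi$. One $\beta$-contraction takes $D$ to $D'$.

*(iii) Both ends of $b$ are terminals.* Then $D$ contracts to $D'$, because
$$
s_P;\psi;\varphi;r_Q\ \longrightarrow^*\ (s_P\otimes r_\emptyset^{\,*});(r_Q\otimes s_\emptyset^{\,*})
=(s_P;r_Q)\otimes(s_\emptyset;r_\emptyset)^*\ \longrightarrow\ s_P;r_Q .
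$$

*(iv) One end is a terminal and the other is an auxiliary port.* Then $D'$ is normal. Suppose the terminal is $s_P$. In $D$, rule $(s)$ gives
$$s_P;\psi;\varphi\ \longrightarrow\ (s_P\otimes r_\emptyset^{\,*});\varphi .$$
The two terminals now meet auxiliary ports, and so does the principal port of this $\varphi$. Hence the resulting net is normal. Erasure deletes $\varphi$ and $r_\emptyset$ and turns $s_P$ into $d_P$, so the two erased nets are isotopic. The case of $r_P$ is the same, using rule $(r)$.

*(v) Both ends are auxiliary ports.* Then $D$ and $D'$ are both normal, and they have the same erasure. ∎

For parallel nets $f,g$ in $\mathbf N$, write $f\approx g$ if $E(c[f])=E(c[g])$ for every context $c$ such that $c[f]$ lies in $\mathbf N_0$. Contexts compose, so $\approx$ is a congruence for composition and tensor.

**Lemma 3.5.** *For parallel nets $f,g$ in $\mathbf N_0$, we have $f\approx g$ if and only if $E(f)=E(g)$.*

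*Proof.* The trivial context gives one direction. For the other, let $f,g\colon U\to V$, and let $c[f]\colon P\to Q$ lie in $\mathbf N_0$. Put
$$\hat f=\eta_U;(f\otimes U^*)\colon\emptyset\to V\otimes U^*,$$
where $\eta_U$ is the unit of the duality.

Naturality of the braid lets us write $c[f]=h;(f\otimes W);k$ with $h,k$ independent of $f$. With $\varepsilon_U$ the counit, the snake equation then gives $c[f]=(\hat f\otimes P);k'$, where
$$k'=(V\otimes U^*\otimes h);(V\otimes\varepsilon_U\otimes W);k .$$
Both $\hat f$ and $k'$ lie in $\mathbf N_0$, even if $W$ involves $A$. Since $E$ is a monoidal functor on $\mathbf N_0$, the value $E(c[f])$ depends only on $c$ and $E(f)$. ∎

### 3.3 The representation theorem

**Theorem 3.6.** *Let $\mathbb C$ be an inhabited ribbon category and $\ell$ a loop rule. There are a ribbon combinatory algebra $\mathcal A$ and a full embedding $J\colon\mathbb C\to\mathbf K(\mathcal A)$ with the following properties.*

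1. *Each $JX$ is isomorphic to $(1,e)$ for some idempotent $e\colon1\to1$.*
2. *For every framed link $L$, regarded as blank, $\langle L\rangle_{\mathcal A}=J(\ell(L))$. Here $JI$ is identified with $0$.*

*Proof.* Let $\mathbb D$ be the ribbon category $\mathbf N/{\approx}$. Invariance of $E$ under contraction gives $\varphi;\psi\approx\mathit{id}$ and $s_P;r_P\approx\mathit{id}_P$. Lemma 3.4 gives $\psi;\varphi\approx\mathit{id}_A$. So $A$ is reflexive in $\mathbb D$, and every $\mathbb C$-word is a retract of $A$. This includes the unit $\emptyset$.

Let $\mathbb D_0\subset\mathbb D$ be the full subcategory of $\mathbb C$-words. By Lemma 3.5, $E$ induces a faithful ribbon functor $\mathbb D_0\to\mathbb C$. It is surjective on objects. It is full because every morphism of $\mathbb C$ labels a coupon. Hence it is an equivalence of ribbon categories.

Put $\mathcal A=\mathbb D(\emptyset,A)$. By Lemma 2.2, $F\colon\mathbb D|_A\to\mathcal I_{\mathcal A}$ is an isomorphism. Since $A^*\cong A$, every object of $\mathbb D$ is a retract of a tensor power of $A$. So the Karoubi envelope $\mathrm{Kar}(\mathbb D)$ is ribbon equivalent to $\mathbf K(\mathcal A)$. Let $J$ be the composite
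$$\mathbb C\simeq\mathbb D_0\subset\mathrm{Kar}(\mathbb D)\simeq\mathbf K(\mathcal A).$$

Property 1 holds with $e=F(r_X;s_X)$. An $A$-coloured link $L$ is a normal net in $\mathbf N_0$, and $E(L)=\ell(L)$. Thus $J(\ell(L))=F(L)=\langle L\rangle_{\mathcal A}$. ∎

**Corollary 3.7.** *A ribbon category has a full embedding into the retracts of some ribbon combinatory algebra if and only if it is inhabited. Every ribbon category has a faithful ribbon functor into such a category of retracts.*

*Proof.* The condition is necessary by Section 2.3. It is sufficient by Theorem 3.6 with the trivial loop rule. Any ribbon category maps faithfully to its $\mathbb Z$-linearisation, which is inhabited because it has zero morphisms. ∎

The following lemma lets us verify further equations in $\mathcal A$. Let $T,T'\colon U\to V$ be $A$-coloured tangles whose bands join the same pairs of endpoints. *Corresponding cables* of $T$ and $T'$ are obtained by making their annuli blank and replacing corresponding bands by the same number, possibly zero, of parallel strands.

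**Lemma 3.8.** *Suppose that $\ell$ agrees on any two graphs that coincide outside a box and are corresponding cables of $T$ and $T'$ inside it. Then $T\approx T'$.*

*Proof.* Each contraction can be drawn so that all new coupons lie inside the old cells, and the band of the redex is replaced by parallel lengthwise bands. Their number is two for $(\beta)$, the length of $P$ for $(s)$ and $(r)$, and the length of $P$ or zero for $(m)$.

Put $T$ and $T'$ in the same context. The annuli inside the box take part in no redex. Apart from these, the two nets are embeddings of the same labelled surface, and they coincide outside the box. So we can perform the same contractions on both. At every stage the nets coincide outside the box and have corresponding parallel strands inside it. Erasure deletes the same strands from both, and the hypothesis applies. ∎

**Corollary 3.9.** *If $\mathbb C$ is compact closed and $\ell$ is trivial, then $\mathcal A$ is symmetric: $\mathbf C^+=\mathbf C^-$ and $\boldsymbol\theta^\pm=\mathbf I$.*

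*Proof.* Apply Lemma 3.8 to the double braid on $A\otimes A$ and to the twist on $A$, comparing each with the identity. ∎

## 4 Invariants of links and 3-manifolds

### 4.1 Links

Linear categories are inhabited. So Theorem 3.6 applies to the ribbon categories of quantum groups, and every invariant they define is computed among retracts.

**Example 4.1.** Let $\mathbb C$ be the Temperley–Lieb category over $\mathbb Z[q^{\pm1}]$, and let $e$ be the idempotent for its generating object. Then $\mathcal I_{\mathcal A}(0,0)$ is the multiplicative monoid of $\mathbb Z[q^{\pm1}]$, and
$$\mathbf{Tr}\,(\mathbf{Tr}\,(e\circ(\mathbf B\,e)\circ\mathbf C^+\circ\mathbf C^+\circ\mathbf C^+))$$
is the Kauffman bracket of the trefoil. Every braid closure is treated in the same way.

We can also say exactly which invariants arise without idempotents. Write $\sqcup$ for split union and $\bigcirc$ for the zero-framed unknot.

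**Theorem 4.2.** *Let $v$ be an invariant of unoriented framed links with values in a commutative monoid $M$. The following are equivalent.*

1. *There are a ribbon combinatory algebra $\mathcal A$ and an isomorphism $\mathcal I_{\mathcal A}(0,0)\cong M$ under which $\langle L\rangle_{\mathcal A}=v(L)$ for all $L$.*
2. *We have $v(\emptyset)=1$ and $v(L\sqcup L')=v(L)v(L')$, and $v$ is unchanged by doubling a component.*

*Proof.* Functoriality and Lemma 2.1 show that 1 implies 2.

Conversely, regard $M$ as a one-object ribbon category with trivial braid, twist and duality. For a graph $G$ with blank link $L$, put $\ell(G)=R(G\setminus L)\,v(L)$. Composition and tensor take split unions of blank links, so $\ell$ is a loop rule. Apply Theorem 3.6. ∎

On knots this imposes almost no restriction.

**Corollary 4.3.** *Let $v_0$ be an invariant of unoriented framed knots with values in a commutative monoid. If $v_0(\bigcirc)$ is idempotent, then $v_0(K)=\langle K\rangle_{\mathcal A}$ for some $\mathcal A$ and all knots $K$.*

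*Proof.* For a non-split link $P$, put $v(P)=v_0(K)$ if $P$ consists of parallel copies of a framed knot $K$, and $v(P)=1$ otherwise. Extend $v$ multiplicatively, using the unique decomposition of a link into non-split pieces.

Let $P'$ be obtained by doubling a component of a non-split link $P$. If $P'$ is non-split, then $v(P')=v(P)$. If a sphere splits $P'$, then deleting either twin must empty one side of it. So $P$ is a knot that is split from its framing curve, and $P=\bigcirc$ by the loop theorem. In that case $v(P')=v_0(\bigcirc)^2=v(P)$. Theorem 4.2 now applies. ∎

The normalised Jones polynomial is an example, since it takes the value $1$ on the unknot.

### 4.2 Surgery

Let $M_L$ be the closed oriented 3-manifold obtained by surgery on $L$. After doubling a component, one twin can be slid over the other to become a split $\bigcirc$. So doubling changes $M_L$ into $M_L\,\#\,(S^1\times S^2)$. This makes 3-manifolds a natural source of loop rules.

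**Example 4.4.** Let $\mathbb C$ be a modular fusion category over an algebraically closed field of characteristic zero. Let its simple objects $X_i$ have dimensions $d_i$ and twists $v_i$. Choose $\mathcal D$ with $\mathcal D^2=\sum_id_i^2$, and put $\Delta=\sum_iv_i^{-1}d_i^2$. Define $\ell$ by colouring each blank annulus, multilinearly, by
$$\omega=\mathcal D^{-2}\sum_id_i[X_i].$$

We have $\omega^*=\omega$, so directions do not matter. If $N_{ij}^k$ are the fusion coefficients, then $\sum_jN_{ij}^kd_j=d_id_k$, which gives $\omega^2=\omega$. Parallel annuli multiply their colours, so $\ell$ is a loop rule.

Theorem 3.6 gives an algebra whose retracts contain $\mathbb C$ fully and in which
$$\langle L\rangle_{\mathcal A}=\mathcal D^{\,1-m}\,(\mathcal D/\Delta)^{\sigma(L)}\,\tau(M_L).$$
Here $m$ is the number of components, $\sigma(L)$ is the signature of the linking matrix, and $\tau$ is the Reshetikhin–Turaev invariant [18], normalised as in [22, §II.2.2].

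Surgery itself can be axiomatised. Recall the theorem of Kirby [10] in the form due to Fenn and Rourke [3]. Two framed links have orientation-preservingly homeomorphic surgeries exactly when they are related by isotopies, *blow-downs* and their inverses. A blow-down removes a $\pm1$-framed unknot encircling $n\ge0$ strands and gives those strands a full twist of the opposite sign. Reflexivity reduces all these moves to the case $n=1$.

**Definition 4.5.** A *Kirby algebra* is a ribbon combinatory algebra satisfying the two equations
$$\mathbf{Tr}\,(\boldsymbol\theta^\pm\circ\mathbf C^\pm\circ\mathbf C^\pm)=\boldsymbol\theta^\mp .$$

**Theorem 4.6.** *Two framed links $L,L'$ have the same value in every Kirby algebra if and only if $M_L$ and $M_{L'}$ are orientation-preservingly homeomorphic after their prime summands $S^1\times S^2$ are removed.*

*Proof.* Let $\mathcal A$ be a Kirby algebra. Let $\kappa^\pm_n\colon n\to n$ consist of $n$ strands encircled by a $\pm1$-framed unknot, and let $\theta_n$ be the twist on $n$. Both are natural in the object $n$.

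The axioms say that $\kappa_1^\pm=\theta_1^{\mp1}$. Every $n\geq1$ is isomorphic to $1$, so naturality gives $\kappa^\pm_n=\theta_n^{\mp1}$ for these $n$. The directions of the strands are irrelevant because $1^*\cong1$.

For $n=0$, use the unit $\alpha\colon0\to2$ of the self-duality of $1$:
$$\kappa_0^\pm;\alpha=\alpha;\kappa_2^\pm=\alpha;\theta_2^{\mp1}=\alpha .$$
The snake equation gives $\kappa_0^\pm+1=\mathit{id}_1$. Since $a+1=a$ in $\mathcal I_{\mathcal A}$, we get $\kappa_0^\pm=\mathbf I$.

Thus $\langle L\rangle_{\mathcal A}$ depends only on $M_L$. Each $M_L$ is presented by a non-empty link, so invariance under doubling shows that a summand $S^1\times S^2$ does not change the value.

Conversely, let $M$ be the monoid of closed connected oriented 3-manifolds under connected sum, modulo $S^1\times S^2$. By uniqueness of prime decompositions [16], two manifolds are equal in $M$ exactly under the condition in the statement. The invariant $v(L)=[M_L]$ satisfies condition 2 of Theorem 4.2. Let $\mathcal A$ be the algebra constructed in that proof.

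Corresponding cables of the two sides of a Kirby equation have blank links that differ by a blow-down. So Lemma 3.8 shows that $\mathcal A$ is a Kirby algebra. In it, $\langle L\rangle_{\mathcal A}=[M_L]$. ∎

## 5 Traced internal PROBs

Let $e\colon1\to1$ be an idempotent in a ribbon combinatory algebra $\mathcal A$. The *corner* $\mathcal I_{\mathcal A}[e]$ is the full subcategory of $\mathbf K(\mathcal A)$ on the tensor powers of $(1,e)$. It is a traced balanced PROB, and its left trace is $a\mapsto\mathbf{Tr}\,a$.

We use the structure theorem of Joyal, Street and Verity [9]. Every traced monoidal category $\mathbb T$ has a full and faithful, structure-preserving functor to a ribbon category $\mathbf{Int}\,\mathbb T$, where
$$\mathbf{Int}\,\mathbb T\,((X,U),(Y,V))=\mathbb T(X\otimes V,Y\otimes U).$$
If $\mathbb T$ is symmetric, then $\mathbf{Int}\,\mathbb T$ is compact closed.

**Theorem 5.1.** *Let $\mathcal B$ be a balanced extensional $\mathbf{BC^\pm I}$-algebra. Then $\mathcal I_{\mathcal B}$ admits a trace if and only if it is isomorphic, as a balanced PROB, to a corner of a ribbon combinatory algebra $\mathcal A$. The isomorphism can be chosen to preserve any given trace. If $\mathcal B$ is symmetric, then $\mathcal A$ can be chosen symmetric.*

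*Proof.* Corners are traced. Conversely, fix a trace on $\mathcal I_{\mathcal B}$. Tracing $\mathbf B\colon2\to1$ gives a morphism $1\to0$, and we also have $\mathbf I^\bullet\colon0\to1$. So $\mathcal I_{\mathcal B}$ is inhabited, and hence so is $\mathbf{Int}\,\mathcal I_{\mathcal B}$.

Theorem 3.6, with the trivial loop rule, gives full and faithful functors
$$\mathcal I_{\mathcal B}\to\mathbf{Int}\,\mathcal I_{\mathcal B}\to\mathbf K(\mathcal A)$$
preserving tensor, braid, twist and trace. The image of $1$ is isomorphic to some $(1,e)$. This identifies $\mathcal I_{\mathcal B}$ with $\mathcal I_{\mathcal A}[e]$. The last assertion follows from Corollary 3.9. ∎

For example, the domain-theoretic models discussed in [7, §8] have traced internal PROPs that are not compact closed. Each is a corner of a symmetric ribbon combinatory algebra, and its feedback operator is application of $\mathbf{Tr}$ in that larger algebra.

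## 6 The free ribbon combinatory algebra

Fix a set $\mathcal X$ of variables. A *pure net* is a graph with the single colour $A$, the cells $\varphi$ and $\psi$, and coupons $x\colon\emptyset\to A$ for $x\in\mathcal X$. Let $\mathbb F$ be the ribbon category of pure nets modulo the monoidal congruence generated by
$$\varphi;\psi=\mathit{id},\qquad\psi;\varphi=\mathit{id}.$$

By Lemma 2.1 we may forget the directions of annuli, and we do so. The surface orientation of an annulus is also irrelevant, since an annulus can be turned over by an isotopy. By (F1), each combinatory term $t$ over $\mathcal X$ has a pure net $[\![t]\!]\colon\emptyset\to A$.

### 6.1 Normal forms

We use three reductions.

- **($\beta$)** Contract a redex $\varphi;\psi$, as in Definition 3.2.
- **($\eta$)** Suppose that a $\psi$ and a $\varphi$ are joined at both auxiliary ports, forming a *bigon*. Suppose that its inner boundary circle bounds a disc that otherwise misses the net. Delete the right-hand band, and merge the two cells with the left-hand band into a plain strand.
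- **($\pi$)** Suppose that two annuli are *parallel*: they are the two collars of an embedded annulus that otherwise misses the net. Delete one of them.

The two choices in $(\pi)$ give isotopic results. The spanning disc or annulus only witnesses that a step is allowed, and the result does not depend on it. Each step replaces the surface by a subsurface.

**Lemma 6.1.** *Every pure net has a unique normal form for these reductions, up to isotopy.*

*Proof.* Each step lowers the number of cells, or preserves it and lowers the number of annuli. By Newman's lemma it suffices to join two steps from the same net.

Suppose first that the steps share no cell and no annulus. Each only shrinks the surface, away from the other's cells or annuli. So the other's spanning disc or annulus remains valid, even if the two spanning surfaces intersect. The steps therefore commute.

Two $\beta$-steps that share a cell coincide, and so do two $\eta$-steps. If two $\pi$-steps share an annulus, both results are isotopic to the net with that annulus deleted.

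It remains to compare a $\beta$-step with an $\eta$-step. If they share one cell, then the $\beta$-redex, the bigon and its spanning disc form an embedded disc. In it the net is the planar diagram $\varphi;\psi;\varphi$ or $\psi;\varphi;\psi$, and both steps give the same single cell.

If they share both cells, the bigon and the principal band form a component of the net. Together with the spanning disc, this component is an embedded annulus. The $\eta$-step leaves one copy of that annulus. The $\beta$-step leaves two parallel copies, and a $\pi$-step joins the results. ∎

**Theorem 6.2.** *Two pure nets are equal in $\mathbb F$ if and only if their normal forms are isotopic. An equation $t=t'$ holds in all ribbon combinatory algebras if and only if $[\![t]\!]$ and $[\![t']\!]$ have isotopic normal forms.*

*Proof.* A $\beta$- or $\eta$-step applies a defining equation of $\mathbb F$ inside an embedded disc, hence in a context. A $\pi$-step is valid by Lemma 2.1. Conversely, the equivalence relation generated by the three steps is a monoidal congruence containing both defining equations. Lemma 6.1 now gives the first assertion.

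If $t=t'$ holds in all algebras, it holds in $\mathbb F(\emptyset,A)$, so $[\![t]\!]=[\![t']\!]$ in $\mathbb F$. Conversely, by (F2) every algebra comes from a reflexive object in a ribbon category. Any assignment of the variables then extends to a ribbon functor from $\mathbb F$ to that category, sending $[\![t]\!]$ to the value of $t$. ∎

This determines exactly what the equations forget about tangles.

**Corollary 6.3.** *Two framed oriented tangles have the same value in all ribbon combinatory algebras if and only if they become isotopic after forgetting the directions of closed components and repeatedly deleting one of two parallel closed components. In particular, the algebra $\mathbb F(\emptyset,A)$ separates all unoriented framed knots, and all framed tangles without closed components.*

*Proof.* Sufficiency is Lemma 2.1. Suppose that $T$ and $T'$ have the same value in $\mathbb F(\emptyset,A)$. Adding a strand avoids the exceptional hom-set in (F1), so $T\otimes A=T'\otimes A$ in $\mathbb F$.

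These nets have no cells. By Theorem 6.2 they are related by $\pi$-steps and their inverses. Deleting the added strand throughout relates $T$ to $T'$ in the same way. By Lemma 6.1 they have isotopic normal forms. ∎

### 6.2 Decidability

We use the Haken–Matveev recognition theorem [14, Theorem 6.1.6]. It gives an algorithm that decides whether two Haken manifolds with boundary patterns are homeomorphic by a map preserving the patterns. The reduction below follows the treatment of spatial graphs in [4].

**Lemma 6.4.** *Isotopy of pure nets $\emptyset\to A$ is decidable.*

*Proof.* Close the free end with a coupon bearing a new label. Two nets are isotopic exactly when an orientation-preserving homeomorphism of $S^3$ matches their labelled closures. Indeed, such a map can be adjusted to fix a ball around the new coupon, and the Alexander trick applies to the complementary ball. We try all the finitely many directions of the annuli.

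Splitting spheres can be found algorithmically. The decomposition into non-split pieces is unique, and two graphs can be matched exactly when their pieces can [4]. So assume that both graphs are non-split. If the surface is a disc, its embedding is unique and the question is combinatorial.

Otherwise, thicken the surface to a regular neighbourhood $N$ in which it is properly embedded. The exterior $Y$ of $N$ is irreducible and has boundary of positive genus. Cut $N$ by meridian discs into balls, one for each coupon and band and two for each annulus.

On $\partial Y$, draw the boundary of the surface and the boundaries of the meridian discs. The complementary regions are discs. Attach small asymmetric planar trees to this pattern to record the labels, the order of the ports, the directions, and the orientations of the surface and of $S^3$.

The regions are still discs, so $Y$ with this pattern is boundary-irreducible and is Haken in the sense of [14]. A matching of the graphs gives a homeomorphism of the patterned exteriors. Conversely, such a homeomorphism extends over the meridian discs and then over the balls to a matching. The recognition theorem decides whether one exists. ∎

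**Theorem 6.5.** *The equational theory of ribbon combinatory algebras is decidable.*

*Proof.* By Theorem 6.2 and Lemma 6.4, it suffices to compute normal forms. The $\beta$-redexes can be read off from a net $D$.

For each bigon and each pair of annuli, form the net $D'$ that an $\eta$- or $\pi$-step would produce. Expand $D'$ again at the same place, by inserting $\psi;\varphi$ or by doubling, and test whether the result is isotopic to $D$. The test succeeds whenever the step is allowed. Whenever it succeeds, $D$ reduces to a net isotopic to $D'$. So we can either find a step or establish that $D$ is normal. ∎

## 7 Related Work

### 7.1 Reflexive objects and retracts

The closest work is [7], which supplies the algebras, the facts (F1) and (F2), and the two problems solved here. It recovers an algebra from a category that already has a reflexive object. Theorem 3.6 starts from a category that need not have one. Hines [8] studies reflexive objects in compact closed categories and their relation to self-similarity.

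Categories of retracts go back to Scott [20]. Our rules $(s)$ and $(r)$ are modelled on his embedding of a domain into its function space by constant maps [19]. Freely adding infinite sums, as in weighted relational models [12], is a familiar source of reflexive objects. It also adds morphisms between the original objects, which Theorem 3.6 avoids. Theorem 5.1 is an untyped form of the structure theorem of [9] and depends on it.

### 7.2 Nets and strand diagrams

Principal ports, and the confluence argument of Lemma 3.3, come from Lafont's interaction nets [11]. The three reductions of Section 6 are spatial versions of those used by Belk and Matucci [1] for closed strand diagrams of Thompson's groups. Their work is the closest precedent for Lemma 6.1.

Melliès [15] proves a topological coherence theorem for a typed ribbon logic. A tangled lambda calculus is proposed as future work in [5, 6], and Section 6 provides a graphical one.

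### 7.3 Quantum topology

The quotient by $\approx$ is an observational equivalence. In topology the same idea is the universal construction of Blanchet, Habegger, Masbaum and Vogel [2]. The colour $\omega$ is the Kirby colour of [18], normalised to be idempotent.

Martelli [13] showed that finitely many local moves generate the Kirby calculus on ordinary links. In Theorem 4.6, moves on a single strand suffice because the combinators can bundle several strands into one.

## 8 Summary and future work

*Summary.* Non-emptiness of hom-sets is the only obstruction to finding a ribbon category among the retracts of a ribbon combinatory algebra. Multiplicativity and invariance under doubling are the only constraints on the link invariant of the algebra itself. Equality in the free algebra is decided by reduction to normal form followed by an isotopy test.

*Future work.* The algebras of Theorem 3.6 are quotients of diagram categories. It would be useful to realise Example 4.4 by operators on concrete spaces. Theorem 5.1 is a representation theorem, and it leaves open whether traced internal PROBs also admit a finite equational description. Finally, Theorem 4.6 concerns links, and we do not know whether the full equational theory of Kirby algebras is decidable.
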